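\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\spread}{\mathsf{spread}}
\newcommand{\Gr}{\mathsf{Gr}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The zeros of the Eulerian polynomial of a Young diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Eulerian polynomial of a Young diagram is the $h^*$-polynomial of its order polytope. Alexandersson conjectured that it is real-rooted, after showing that this fails for skew shapes with two rows. We prove the conjecture for every diagram that can be covered by three lines, where a line is a row or a column.

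For a diagram covered by $r\geq 4$ lines we do not settle the conjecture. We show that the Eulerian polynomial has no zeros in the sector $|\arg z|<\pi/(r-2)$, and that the $m$th dilate of the order polytope has a real-rooted $h^*$-polynomial for all $m\geq r-2$. In particular, every Schubert variety in a Grassmannian of $3$-planes has a real-rooted $h$-polynomial with respect to every ample line bundle. The proofs rest on a criterion for real-rootedness which extends results of Brenti and Br\"and\'en.
\end{abstract}

\section{Introduction}

The \emph{Eulerian polynomial} of a naturally labeled poset counts its linear extensions by descents. It is also the $h^*$-polynomial of the order polytope \cite{Stanley}. Neggers \cite{Neggers} conjectured that it is always real-rooted. Br\"and\'en \cite{Branden04} disproved Stanley's version of this conjecture for arbitrary labelings, and Stembridge \cite{Stembridge} disproved the original one. Ferroni, Morales, and Panova \cite[Question 8.1]{FMP} asked whether it survives for the posets of cells of skew shapes, and Alexandersson \cite{Alexandersson} found a counterexample with two rows.

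For the Young diagram of a partition $\lambda$ the question is open: Alexandersson conjectures that its Eulerian polynomial $N_\lambda(z)$ is real-rooted \cite{Alexandersson, Catalog}. This is part of a more general conjecture on the $h^*$-polynomials of stretched key polynomials; see \cite{Catalog} and \cite[Conjecture 6.3]{GLYZ}.

The conjecture holds for hooks by a theorem of Simion \cite{Simion}. It also holds for shapes such as rectangles and staircases, whose Ehrhart polynomials are products of real linear factors, by the methods of Brenti \cite{Brenti} and Wagner \cite{Wagner}. Brenti used a product formula in this way to treat the column-strict labeling of every Young diagram. For the natural labeling there is no such formula: already for three rows, the Ehrhart polynomial can have nonreal roots (Example \ref{ex:442}). For dilates, Jochemko's general theorem \cite{Jochemko} gives real-rootedness once the dilation factor is at least the degree of $N_\lambda$.

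We use an identity of Fomin and Kirillov \cite{FK}, which writes the Ehrhart polynomial as a positive \emph{sum} of products of real linear factors. We show that such a sum behaves like a single product as long as the roots of its terms stay close to each other.

We obtain the following results.

\begin{itemize}
\item Theorem \ref{th:criterion} is a criterion for the $h^*$-polynomial of a sum of products of linear factors to be real-rooted. Br\"and\'en's theorem on magic positivity \cite{Branden06} is a special case.

\item Theorem \ref{th:spread} bounds how much the sorted list of letters can vary among the reduced words of a dominant permutation.

\item Theorem \ref{th:three} proves that $N_\lambda(z)$ is real-rooted whenever $\lambda$ can be covered by three lines.

\item Theorem \ref{th:dilates} proves that if $\lambda$ can be covered by $r\geq3$ lines, then the $m$th dilate of its order polytope has a real-rooted $h^*$-polynomial for all $m\geq r-2$.

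\item Theorem \ref{th:sector} proves that, under the same hypothesis, $N_\lambda(z)$ has no zeros with $|\arg z|<\pi/(r-2)$.

\item Corollary \ref{cor:schubert} restates these results for Schubert varieties in Grassmannians. It proves the conjecture on key polynomials for all multiples of the third fundamental weight.
\end{itemize}

These results fall short of the full conjecture, which remains open for diagrams that need four or more lines. Section \ref{sec:limits} shows where our method stops.

\section{Plane partitions and reduced words}

\subsection{The Eulerian polynomial of a Young diagram}

For a real polynomial $f(t)$ of degree $d$, define the rational function $\Phi_f$ and the polynomial $W_f$ by
\[
\Phi_f(z)=\sum_{t\geq0}f(t)z^t=\frac{W_f(z)}{(1-z)^{d+1}}.
\]

Let $\lambda$ be a partition of $\ell \geq 1$, and let $\Omega_\lambda(t)$ be the number of plane partitions of shape $\lambda$ with entries in $\{0,1,\ldots,t\}$. This is the Ehrhart polynomial of the $\ell$-dimensional order polytope $\OO_\lambda$ of the poset of cells of $\lambda$. The \emph{Eulerian polynomial} of $\lambda$ is
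\[
N_\lambda(z)=W_{\Omega_\lambda}(z).
\]
It counts the standard Young tableaux of shape $\lambda$ by the number of entries $i$ such that $i+1$ lies in a higher row than $i$. The $h^*$-polynomial of the dilate $m\OO_\lambda$ is $W_f$ for $f(t)=\Omega_\lambda(mt)$.

\begin{definition}
A partition $\lambda$ is \emph{covered by $r$ lines} if there are $p,q\geq0$ with $p+q=r$ such that every cell of $\lambda$ lies in one of the first $p$ rows or one of the first $q$ columns; that is, $\lambda_{p+1}\leq q$.
\end{definition}

For example, a diagram whose Durfee square has side $d$ is covered by $2d$ lines.

\begin{example}\label{ex:442}
The partition $(4,4,2)$ is covered by three lines. We have
\begin{align*}
\Omega_{(4,4,2)}(t)&=\tfrac{1}{43200}\,(t+1)(t+2)^2(t+3)^2(t+4)^2(t+5)(3t^2+13t+15),\\
N_{(4,4,2)}(z)&=1+20z+85z^2+105z^3+38z^4+3z^5.
\end{align*}
The quadratic factor of the Ehrhart polynomial has discriminant $-11$.
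\end{example}

\subsection{The Fomin--Kirillov identity}

Let $w$ be a permutation of $\{1,\ldots,n\}$ in one-line notation. A \emph{reduced word} of $w$ is a shortest sequence of \emph{letters} that transforms the identity into $w$, where the letter $g$ swaps the entries in positions $g$ and $g+1$. Each step creates one of the inversions of $w$. We write $\Red(w)$ for the set of reduced words.

The \emph{dominant permutation} $w_\lambda$ is defined, for any large enough $n$, by
\[
\#\{j>i \,:\, w_\lambda(j)<w_\lambda(i)\}=\lambda_i \qquad\text{for all } i.
\]
It has $\ell$ inversions, and its inverse is the dominant permutation of the conjugate partition $\lambda'$ \cite{Macdonald}. The following identity builds on Macdonald's formula for reduced words.

\begin{theorem}[Fomin and Kirillov \cite{FK}]\label{th:FK}
For every partition $\lambda$ of $\ell$,
\[
\Omega_\lambda(t)=\frac1{\ell!}\sum_{(g_1,\ldots,g_\ell)\in \Red(w_\lambda)}(t+g_1)\cdots(t+g_\ell).
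\]
\end{theorem}

Each summand depends only on the multiset of letters. Let $\A(\lambda)$ be the set of weakly increasing sequences obtained by sorting the reduced words of $w_\lambda$. Reversing words shows that $\A(\lambda')=\A(\lambda)$.

\begin{definition}
A sequence of integers $a=(a_1,\ldots,a_\ell)$ is \emph{gapless} if $a_{i+1}-a_i\in\{0,1\}$ for all $i<\ell$. The \emph{spread} of a finite nonempty set $\A$ of gapless sequences of length $\ell$ is
\[
\spread(\A)=\max\{a_i-a'_i \,:\, a,a'\in\A,\ 1\leq i\leq \ell\}.
\]
\end{definition}

We compare sequences entrywise, and we write $a+k$ for $(a_1+k,\ldots,a_\ell+k)$. Note that the entrywise maximum of gapless sequences is gapless.

\begin{lemma}\label{lem:gapless}
Every $a\in\A(\lambda)$ is gapless and has $a_1=1$.
\end{lemma}

\begin{proof}
The letter $g$ is missing from a reduced word of $w$ if and only if $w$ preserves $\{1,\ldots,g\}$. If $w_\lambda$ preserves this set, then $\lambda_g=0$. Hence $\lambda_j=0$ for all $j>g$, so $w_\lambda$ fixes every $j>g$, and all letters larger than $g$ are missing as well.
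\end{proof}

\begin{example}
For $\lambda=(3,2,1)$ we have $w_\lambda=4321$. Its $16$ reduced words sort to
\[
111223,\qquad 112223,\qquad 112233,\qquad 122233,\qquad 122333,
\]
with multiplicities $2,2,8,2,2$. The spread is $1$, and $N_\lambda(z)=1+7z+7z^2+z^3$.
\end{example}

\section{Gapless products and their arguments}

In this section we study the individual summands of Theorem \ref{th:FK}. Let $\HH$ be the open upper half-plane. We call a real polynomial $f$ a \emph{PF polynomial} if $W_f$ is nonzero, has nonnegative coefficients, and has only real zeros.

\begin{lemma}\label{lem:pick}
Let $g$ be a PF polynomial. There is a rational function $T$ with $T(\HH)\subseteq\HH$ such that
\[
\Phi_{(t+\alpha)g}=(\alpha+T)\,\Phi_g \qquad\text{for all }\alpha\in\R.
\]
In particular, $\Phi_{(t+\alpha)g}$ has no nonreal zeros.
\end{lemma}

\begin{proof}
The identity holds for $T=z\Phi_g'/\Phi_g$. Let $d=\deg g$, and write $W_g=Cz^p\prod_i(z+\rho_i)$ with all $\rho_i>0$. Then
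\[
T(z)=p+\sum_i\frac{z}{z+\rho_i}+(d+1)\frac{z}{1-z},
\]
and each of the fractions maps $\HH$ into $\HH$.
\end{proof}

Fix a positive integer $m$. For a sequence $a$ of integers, write
\[
f_a(t)=\prod_i(mt+a_i),\qquad \Phi_a=\Phi_{f_a}.
\]
We say that $a=(a_1,\ldots,a_\ell)$ is \emph{admissible} if it is gapless, $a_1\leq m$, and $a_\ell\geq0$. The empty sequence is also admissible; for it we have $f_a=1$ and $W_{f_a}=1$.

The next statement is essentially due to Brenti \cite[Chapter 4]{Brenti}; see also Wagner \cite{Wagner}. We include the proof.

\begin{proposition}\label{prop:brenti}
If $a$ is admissible, then $f_a$ is a PF polynomial.
\end{proposition}

\begin{proof}
We may assume that $a$ is nonempty. Let $p=1-\lceil a_1/m\rceil$ and $c=\lfloor a_\ell/m\rfloor$. These integers are nonnegative, and
\[
-p<a_i/m<c+1\qquad\text{for all } i.
\]
Since $a$ is gapless, it contains $jm$ for each $j$ with $1-p\leq j\leq c$. Therefore $f_a$ is a positive multiple of $\binom{t+c}{p+c}$ times a product of factors $t+\alpha$ with $-p<\alpha<c+1$.

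We multiply by these factors one at a time. We claim that each partial product $g$ is a PF polynomial, and that $W_g=\sum_k h_kz^k$ is supported in the range $p\leq k\leq d-c$, where $d=\deg g$. This holds for $g=\binom{t+c}{p+c}$, where $W_g=z^p$. Suppose it holds for $g$. The coefficient of $z^k$ in $W_{(t+\alpha)g}$ is
\[
(k+\alpha)\,h_k+(d+2-k-\alpha)\,h_{k-1}.
\]
If $h_k\neq0$ then $k+\alpha\geq p+\alpha>0$. If $h_{k-1}\neq0$ then $d+2-k-\alpha\geq c+1-\alpha>0$. Thus $W_{(t+\alpha)g}$ is nonzero, has nonnegative coefficients, and is supported in $p\leq k\leq d+1-c$. Its zeros are real by Lemma \ref{lem:pick}.
\end{proof}

Let $a$ be admissible. By Proposition \ref{prop:brenti}, the function $\Phi_a$ has no zeros or poles in the simply connected domain $\C\setminus\big((-\infty,0]\cup[1,\infty)\big)$, and it is positive on $(0,1)$.

\begin{definition}
The \emph{phase} $\varphi_a(z)$ is the continuous branch of $\arg\Phi_a(z)$ on this domain that vanishes on $(0,1)$.
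\end{definition}

Increasing the entries of $a$ lowers the phase, and we know exactly how much a full shift lowers it.

\begin{proposition}\label{prop:phase}
Let $z\in\HH$, so that $0<\arg z<\pi$.
\begin{enumerate}
\item If $a\leq a'$ are admissible sequences of the same length, then $\varphi_{a'}(z)\leq\varphi_a(z)$.
\item If $a$ and $a+m$ are admissible and nonempty, then $\varphi_{a+m}(z)=\varphi_a(z)-\arg z$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. First suppose that $a'$ is obtained from $a$ by adding $1$ to the entry $a_i$. Since both sequences are gapless, we have
\begin{equation}\label{eq:step}
a_{i-1}=a_i\ \text{ if } i>1,\qquad\qquad a_{i+1}=a_i+1\ \text{ if } i<\ell.
\end{equation}
Let $b$ be obtained from $a$ by deleting $a_i$. It is admissible: if it is nonempty, then by \eqref{eq:step} it is gapless, its first entry is $a'_1\leq m$, and its last entry is $a_\ell\geq0$. Applying Lemma \ref{lem:pick} to the PF polynomial $f_b$, we get
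\[
\frac{\Phi_{a'}}{\Phi_a}=\frac{a_i+1+mT}{a_i+mT}=1+\frac1{a_i+mT}.
\]
This ratio has negative imaginary part on $\HH$, and it is positive on $(0,1)$. Its principal argument is therefore continuous on $\HH\cup(0,1)$ and vanishes on $(0,1)$, so it equals $\varphi_{a'}-\varphi_a$. It is negative on $\HH$, as desired.

It remains to join $a$ to any $a'\geq a$ by steps of this kind. Suppose $a\neq a'$. Among the indices $i$ with $a_i<a'_i$, consider those for which $a_i$ is smallest, and let $i$ be the largest of them. We check \eqref{eq:step}. If $a_{i-1}=a_i-1$, then $a'_{i-1}\geq a'_i-1\geq a_i>a_{i-1}$, contradicting the minimality of $a_i$. If $a_{i+1}=a_i$, then $a'_{i+1}\geq a'_i>a_{i+1}$, contradicting the maximality of $i$. Hence adding $1$ to $a_i$ gives a gapless sequence. It lies between $a$ and $a'$, so it is admissible, and we conclude by induction on $\sum_i(a'_i-a_i)$.

\medskip

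2. The hypothesis gives $a_1\leq0\leq a_\ell$, so $0$ is an entry of $a$ and $f_a(0)=0$. Since $f_{a+m}(t)=f_a(t+1)$, it follows that $\Phi_{a+m}=\Phi_a/z$.
\end{proof}

\section{A criterion for real-rootedness}

Nonzero complex numbers lying in a sector of angle less than $\pi$ cannot add up to zero. Together with Proposition \ref{prop:phase}, this gives our criterion. The case of angle $\arg z$ is an analytic form of the method of common interlacers; compare \cite{CS}.

\begin{theorem}\label{th:criterion}
Let $\A$ be a finite nonempty set of gapless sequences of length $\ell\geq1$, each starting with $0$ or $1$. Let
\[
F(t)=\sum_{a\in\A}c_a\,(t+a_1)\cdots(t+a_\ell),\qquad c_a>0,
\]
and let $s\geq1$ be an integer with $\spread(\A)\leq s$.
\begin{enumerate}
\item For every integer $m\geq s$, the polynomial $F(mt)$ is a PF polynomial.
\item The polynomial $W_F$ has no zeros $z\neq0$ with $|\arg z|<\pi/s$.
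\end{enumerate}
\end{theorem}

\begin{proof}
Let $u$ be the entrywise maximum of the sequences in $\A$, and let $\sigma=\spread(\A)$. Then $u$ is gapless, $u_1\in\{0,1\}$, and
\[
u-\sigma\leq a\leq u\qquad\text{for all }a\in\A.
\]
Every $a\in\A$ is admissible, for every $m\geq1$. All the polynomials $f_a$ have degree $\ell$, so
\[
W_{F(mt)}=\sum_{a\in\A}c_aW_{f_a}.
\]
By Proposition \ref{prop:brenti}, this polynomial is nonzero and has nonnegative coefficients. In particular it has no positive zeros. By complex conjugation, it is enough to consider $z\in\HH$.

\medskip

1. Define $b_i=\max(u_i-m,0)$. The sequence $b$ is gapless and $b_1=0$, so $b$ and $b+m$ are admissible. Since $m\geq\sigma$ and the entries of each $a\in\A$ are nonnegative, we have $b\leq a\leq b+m$. Proposition \ref{prop:phase} gives
\[
\varphi_b(z)-\arg z\leq\varphi_a(z)\leq\varphi_b(z)\qquad\text{for all }a\in\A.
\]
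Thus the nonzero numbers $\Phi_a(z)$ lie in a closed sector of angle $\arg z<\pi$, and $\sum_ac_a\Phi_a(z)\neq0$.

\medskip

2. Take $m=1$. The entries of the sequences in $\A$ lie between $0$ and $u_\ell$, so $\sigma\leq u_\ell$. Hence $u-\sigma,\,u-\sigma+1,\ldots,u$ are all admissible, and Proposition \ref{prop:phase} gives
\[
\varphi_u(z)\leq\varphi_a(z)\leq\varphi_{u-\sigma}(z)=\varphi_u(z)+\sigma\arg z\qquad\text{for all }a\in\A.
\]
If $\arg z<\pi/s$, the numbers $\Phi_a(z)$ again lie in a closed sector of angle less than $\pi$.
\end{proof}

When all entries are $0$ or $1$, the spread is at most $1$. Theorem \ref{th:criterion} then says that a nonzero polynomial $\sum_i c_i\,t^i(t+1)^{\ell-i}$ with $c_i\geq0$ is a PF polynomial. This is Br\"and\'en's theorem on magic positivity \cite{Branden06}. It cannot be applied directly to $\Omega_\lambda$ for $\ell\geq2$: such a polynomial does not vanish at $-2$, while $\Omega_\lambda$ does.

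\section{The spread of a Young diagram}

We now bound the spread of $\A(\lambda)$ by removing one line at a time. For a sequence $a$ and an integer $h$, let $n_a(h)$ be the number of entries of $a$ that are at most $h$.

\begin{definition}
For an integer $k$, let
\[
\delta_\lambda(k)=\max\{\,n_a(h)-n_{a'}(h+k) \,:\, a,a'\in\A(\lambda),\ h\in\Z\,\}.
\]
For the empty partition, $\A(\lambda)$ consists of the empty sequence and $\delta_\lambda(k)=0$.
\end{definition}

Taking $h$ very negative shows that $\delta_\lambda(k)\geq0$. If $\delta_\lambda(k)=0$, then
\[
n_{a'}(a_i+k)\geq n_a(a_i)\geq i
\]
for all $a,a'\in\A(\lambda)$ and all $i$, so $a'_i\leq a_i+k$. Therefore
\begin{equation}\label{eq:deltaspread}
\delta_\lambda(k)=0\quad\Longrightarrow\quad\spread(\A(\lambda))\leq k.
\end{equation}

\begin{proposition}\label{prop:row}
Let $\mu$ be obtained from a nonempty partition $\lambda$ by deleting its first row. Then
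\begin{align*}
\delta_\lambda(k)&\leq\delta_\mu(k-1)-k&&\text{for }k\leq0,\\
\delta_\lambda(k)&\leq\max\big(\delta_\mu(k-1)-1,\ \delta_\mu(k)\big)&&\text{for }k\geq1.
\end{align*}
\end{proposition}

\begin{proof}
Let $L=\lambda_1$, so that $w_\lambda(1)=L+1$. Deleting this entry and relabeling the others in order gives $w_\mu$.

Follow the value $L+1$ along a reduced word of $w_\lambda$, with sorted sequence $a$. In $w_\lambda$ this value forms an inversion with each of $1,\ldots,L$ and with nothing else. So it only moves to the left, from position $L+1$ to position $1$, using each of the letters $L,\ldots,1$ once. The remaining steps create the remaining inversions, and they form a reduced word of $w_\mu$. Call its sorted sequence $\bar a$.

A letter $g$ of this shorter word comes from the letter $g+1$ of the original word if the value $L+1$ is to the left of the swapped entries, and from the letter $g$ if it is to their right. In the second case the value $L+1$ is in position at least $g+2$, which forces $1\leq g\leq L-1$. Writing $I(h)=\#\{g\in\{1,\ldots,L\} : g\leq h\}$, we obtain
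\begin{equation}\label{eq:sandwich}
I(h)+n_{\bar a}(h-1)\ \leq\ n_a(h)\ \leq\ I(h)+n_{\bar a}(h),
\end{equation}
with equality on the left unless $1\leq h\leq L-1$.

Let $a,a'\in\A(\lambda)$. Using the upper bound in \eqref{eq:sandwich} for $a$ and the lower bound for $a'$, we get
\[
n_a(h)-n_{a'}(h+k)\leq I(h)-I(h+k)+\delta_\mu(k-1).
\]
If $k\leq0$, then $I(h)-I(h+k)\leq-k$, and the first inequality follows.

Now let $k\geq1$. If $1\leq h\leq L-1$, then $I(h)-I(h+k)\leq-1$, and we get the bound $\delta_\mu(k-1)-1$. For any other $h$ we have $n_a(h)=I(h)+n_{\bar a}(h-1)$ and $I(h)\leq I(h+k)$, so
\[
n_a(h)-n_{a'}(h+k)\leq n_{\bar a}(h-1)-n_{\bar a'}(h-1+k)\leq\delta_\mu(k).\qedhere
\]
\end{proof}

With the convention that $\binom j2=0$ for all $j\leq1$, define
\[
s(r)=\min\Big\{k\geq1 \,:\, \tbinom{r-k}2\leq k\Big\}.
\]
We have $s(r)\leq r-2$ for $r\geq3$. The first values are:
\[
\begin{array}{c|cccccccccc}
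r&1&2&3&4&5&6&7&8&9&10\\ \hline
s(r)&1&1&1&2&3&3&4&5&6&6
\end{array}
\]

\begin{theorem}\label{th:spread}
If $\lambda$ is covered by $r$ lines, then $\spread(\A(\lambda))\leq s(r)$.
\end{theorem}

\begin{proof}
We prove by induction on $r$ that, for all $k\geq0$,
\begin{equation}\label{eq:induction}
\delta_\lambda(-k)\leq\binom r2+kr
\qquad\text{and}\qquad
\delta_\lambda(k)\leq\max\bigg(0,\binom{r-k}2-k\bigg).
\end{equation}
Both inequalities hold for the empty partition, which settles the case $r=0$. Let $\lambda$ be nonempty. Since $\A(\lambda)=\A(\lambda')$, we may assume that one of the $r$ lines is a row. Deleting the first row leaves a partition $\mu$ covered by $r-1$ lines. Proposition \ref{prop:row} gives
\[
\delta_\lambda(-k)\leq\binom{r-1}2+(k+1)(r-1)+k=\binom r2+kr.
\]
This is the first inequality, and it includes the case $k=0$ of the second. For $k\geq1$, Proposition \ref{prop:row} gives
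\[
\delta_\lambda(k)\leq\max\bigg(0,\ \binom{r-k}2-(k-1)-1,\ \binom{r-1-k}2-k\bigg)=\max\bigg(0,\binom{r-k}2-k\bigg).
\]
This proves \eqref{eq:induction}. Hence $\delta_\lambda(s(r))=0$, and \eqref{eq:deltaspread} completes the proof.
\end{proof}

\section{The zeros of the Eulerian polynomial}

\begin{theorem}\label{th:dilates}
If $\lambda$ is covered by $r$ lines, then the $h^*$-polynomial of $m\OO_\lambda$ is real-rooted for every integer $m\geq s(r)$. For $r\geq3$, this includes every $m\geq r-2$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:FK} and Lemma \ref{lem:gapless}, the polynomial $F=\Omega_\lambda$ has the form required in Theorem \ref{th:criterion}, with $\A=\A(\lambda)$. The spread is at most $s(r)$ by Theorem \ref{th:spread}. The first part of Theorem \ref{th:criterion} gives the result.
\end{proof}

Every partition of $\ell$ is covered by at most $\sqrt{2\ell}$ lines. Indeed, if $r$ is the least number of lines that cover $\lambda$, then $\lambda_{p+1}\geq r-p$ for $0\leq p<r$, so $\ell\geq\binom{r+1}2$. By comparison, Jochemko's bound \cite{Jochemko} is $m\geq\deg N_\lambda$, which equals $\ell$ minus the number of cells in a longest chain of $\lambda$.

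\begin{theorem}\label{th:three}
If $\lambda$ is covered by three lines, then $N_\lambda(z)$ is real-rooted. Explicitly, this holds if $\lambda_4=0$, or $\lambda_3\leq1$, or $\lambda_2\leq2$, or $\lambda_1\leq3$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:dilates} with $m=s(3)=1$.
\end{proof}

For the remaining diagrams we can keep the zeros away from the positive axis.

\begin{theorem}\label{th:sector}
If $\lambda$ is covered by $r$ lines, then $N_\lambda(z)$ has no zeros with $|\arg z|<\pi/s(r)$. In particular, if $\lambda$ is covered by four lines, then no zero of $N_\lambda(z)$ has positive real part.
\end{theorem}

\begin{proof}
Argue as in Theorem \ref{th:dilates}, using the second part of Theorem \ref{th:criterion}. For the last claim, use $s(4)=2$.
\end{proof}

Let $X_\lambda$ be the Schubert variety of dimension $\ell$ in the Grassmannian $\Gr(p,n)$ indexed by a partition $\lambda$ inside the $p\times(n-p)$ rectangle. Its homogeneous coordinate ring in the Pl\"ucker embedding has a basis of standard monomials \cite[Theorem 3.3.2]{KL}. In degree $t$, these are indexed by the multichains of $t$ partitions contained in $\lambda$, or equivalently by the plane partitions counted by $\Omega_\lambda(t)$. Thus the Hilbert polynomial of $X_\lambda$ with respect to the $m$th power of the Pl\"ucker line bundle is $\Omega_\lambda(mt)$. This is also the value at $(1,\ldots,1)$ of the corresponding key polynomial of highest weight $tm\omega_p$, where $\omega_p$ is the $p$th fundamental weight. We call the numerator of the Hilbert series the \emph{$h$-polynomial}.

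\begin{corollary}\label{cor:schubert}
Let $r=\min(p,n-p)$. The $h$-polynomial of any Schubert variety in $\Gr(p,n)$, with respect to the $m$th power of the Pl\"ucker line bundle, is real-rooted for all $m\geq s(r)$. In particular this holds for all $m\geq1$ in $\Gr(3,n)$, and for all $m\geq2$ in $\Gr(4,n)$.
\end{corollary}

\begin{proof}
A partition inside the $p\times(n-p)$ rectangle is covered by $r$ lines, so Theorem \ref{th:dilates} applies. For the empty partition the $h$-polynomial is $1$.
\end{proof}

\section{Four lines}\label{sec:limits}

The bound $s(4)=2$ in Theorem \ref{th:spread} is attained.

\begin{example}
Let $\lambda=(7,6,5,4)$, so that $w_\lambda=87651234$. Moving the last four entries of a permutation of length $8$ past the first four uses the multiset of letters $1\,2^2\,3^3\,4^4\,5^3\,6^2\,7$. We may reverse the block $5678$ after moving it, using the letters $1^3\,2^2\,3$, or before moving it, using the letters $5^3\,6^2\,7$. Hence $\A(\lambda)$ contains
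\[
1^4\,2^4\,3^4\,4^4\,5^3\,6^2\,7
\qquad\text{and}\qquad
1\,2^2\,3^3\,4^4\,5^6\,6^4\,7^2.
\]
Their twelfth entries are $3$ and $5$, so the spread is $2$.
\end{example}

Therefore Theorem \ref{th:criterion}, applied to the Fomin--Kirillov identity, cannot prove the conjecture for all diagrams with four rows. Our argument uses only which sorted sequences occur, and it allows them arbitrary positive weights. To go further, one would need to use the number of reduced words that sort to each sequence.

\end{document}
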